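\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\bP}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
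\newcommand{\sL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\sS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\begin{center}
{\LARGE Quiver sheaves from principal parts at infinity}

\vspace{0.15in}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

\vspace{0.1in}

{\small
\begin{center}{\sc Abstract}\end{center}
\begin{quote}
This paper gives an elementary proof of Szendr\H oi's classification of framed sheaves on non-commutative projective bundles over a curve by twisted quiver sheaves, and derives the associated holomorphic $D$-branes on $ADE$-fibered threefolds. The classification uses no sheaf cohomology, Koszul duality, spectral sequence or monad. It covers all $ADE$ types, all deformation parameters and all coherent framings, torsion included.
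\end{quote}}

\section*{Introduction}

Let $X_s\to C$ be a threefold fibered in deformed, resolved $ADE$ surfaces over a curve. Szendr\H oi~\cite{sz} attached to it a non-commutative projective bundle $\bP_s\to C$. His main result, \cite[Theorem 3.1]{sz}, says that framed $\pi_s$-free sheaves on $\bP_s$ are classified by non-degenerate solutions of the ADHM equation in $\Coh(C)$, and that these data define objects of the derived category of~$X_s$. The aim of this paper is a simpler proof of that theorem, restated below as Theorem~\ref{thm}.

The argument of~\cite{sz} is a relative form of the method of~\cite{nak, kko, bgk}. It needs a cohomology theory on $\bP_s$, a Beilinson spectral sequence obtained from Koszul duality, vanishing theorems, and a normal form for the resulting monad. Later treatments of the commutative case~\cite{dia, gam} are also cohomological. A different route was found by Berest and Chalykh~\cite{bc} for ideals of the Weyl algebra, and extended by Eshmatov~\cite{esh} to rank one modules for cyclic groups and generic parameters. They embed an ideal in an \emph{envelope}, which is a module over the free algebra, and read off the ADHM matrices from the quotient. The notion of envelope, and its presentation by generators and relations, are taken here from their work.

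Two short arguments make envelopes available in full generality. The first, Lemma~\ref{lem:down}, builds the envelope of a framed sheaf downwards from high degrees. Each step is a kernel, computed by the Koszul sequence in two commuting variables. The second, Proposition~\ref{prop:up}, uses division with remainder to show in one stroke that ADHM data define an envelope and that the resulting sheaf is $\pi_s$-free. We have not found these two arguments in the literature. They need neither flatness over~$C$ nor the $A_\infty$-modules, DG-modules and rings of fractions of~\cite{bc, esh}. The only result quoted in the classification is the Poincar\'e--Birkhoff--Witt basis of~\cite{cbh}.

The passage to $D$-branes rests on a derived equivalence, which we deduce from the McKay correspondence for surfaces by Nakayama's lemma and base change. This way of deforming a tilting bundle is known; see Karmazyn~\cite{kar}, and Gordon--Smith~\cite{gs} for the equivalence on deformed surfaces.

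Section~\ref{sec:surf} lists the facts we quote, and Section~\ref{sec:defs} recalls the definitions of~\cite{sz}. The theorem is stated in Section~\ref{sec:res} and proved in Section~\ref{sec:pfs}.

\section{Finite groups and surfaces}\label{sec:surf}

Let $\Gamma<\mathrm{SL}(2,\C)$ be finite of type $A$, $D$ or $E$, and let $G$ be its centralizer in $\mathrm{GL}(2,\C)$. The irreducible representations $\rho_a$ of $\Gamma$, of dimensions $\delta_a$, are indexed by the nodes of an affine Dynkin diagram. For $\lambda\in\h=Z(\C\Gamma)$, let $\lambda_a$ be its trace on $\rho_a$, and let $\h_0\subset\h$ be the hyperplane $\sum\delta_a\lambda_a=0$. Put
\[A_\lambda=\C\langle x,y\rangle*\Gamma\,/\,(xy-yx+\lambda).\]

\begin{proposition}[\cite{cbh}]\label{pbw}
The monomials $\gamma x^iy^j$, with $\gamma\in\Gamma$ and $i,j\geq0$, form a basis of $A_\lambda$.
\end{proposition}

The rest of this section is needed only for the statement about $D$-branes. The algebras $A_\lambda$ with $\lambda\in\h_0$ are the fibres of one algebra $\tilde A$, free over $\Lambda=\C[\h_0]$. It is graded, with $x,y$ in degree one and linear functions on $\h_0$ in degree two. Let $e\in\C\Gamma$ be the averaging idempotent. Let $\Y$ be the fine moduli space of pairs consisting of $\lambda\in\h_0$ and a quotient of the left module $A_\lambda e$ which is isomorphic to $\C\Gamma$ as a $\Gamma$-module. Its tautological bundle $\R$ is a left $\tilde A$-module.

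Being a GIT quotient, $\Y$ is projective over $\Spec Z$, where the ring of invariants $Z$ is a finitely generated, non-negatively graded $\Lambda$-algebra. The group $G$ acts linearly on $x,y$ and through the determinant on $\h_0$. It therefore acts compatibly on $\tilde A$, $\Y$, $\R$ and the GIT polarization. The scalars $\C^*\subset G$ induce the gradings.

\begin{proposition}[\cite{kr, cs}]\label{simres}
The morphism $\Y\to\h_0$ is smooth. It is the simultaneous resolution of the semiuniversal deformation of $\C^2/\Gamma$, and its central fibre is the minimal resolution $Y$.
\end{proposition}

We use this model of the simultaneous resolution throughout. It fixes the identification of the base with a subspace of $Z(\C\Gamma)$.

A vector bundle $\E$ is \emph{tilting} if $\Ext^i(\E,\E)=0$ for $i>0$ and $\E$ \emph{generates}: a complex $\G$ of quasi-coherent sheaves with $\RHom(\E,\G)=0$ is acyclic. We write $\D$ for bounded derived categories, and $\Mod$ for finitely generated right modules.

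\begin{proposition}\label{tilt}
{\rm (i) \cite[1.4--1.5]{kv}} The bundle $\R|_Y$ is tilting, and $A_0\to\End(\R|_Y)$ is an isomorphism.

{\rm (ii) \cite[Theorem 7.6]{hv}} Let $\E$ be a tilting bundle on a scheme $X$ which is projective over an affine scheme of finite type. Then $\RHom(\E,-)$ and $-\otimes^{\mathbf L}_{\End\E}\E$ are inverse equivalences of unbounded derived categories, and they restrict to $\D(\Coh X)\cong\D(\Mod\End\E)$.
\end{proposition}

\section{Threefolds: the setting}\label{sec:defs}

\subsection{The fibration}

Let $C$ be a curve and $\Q$ a rank two bundle on $C$ with structure group $G$. Thus $\Q$ is arbitrary in type $A_1$, a sum of line bundles $\Q_1\oplus\Q_2$ in type $A_n$ for $n>1$, and $\Q_0^{\oplus2}$ in types $D$ and $E$. Set
\[\F=\Q^\vee,\qquad \sS=\bigoplus_k\sS_k=\operatorname{Sym}\F,\qquad \sS_k=0\ \text{ for }k<0.\]
A \emph{frame} is a basis $x,y$ of $\F$ over an affine open set $U$, given by a trivialization of the $G$-bundle. Formulas involving $x,y$ refer to a frame.

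Fix $s\in H^0(C,\det\Q\otimes\h)$. In a frame it becomes a function $\sigma=s(x\wedge y)\colon U\to\h$. If $s$ takes values in $\h_0$, the pullbacks $\Y\times_{\h_0}U$ glue by means of the $G$-action. The result is the threefold $X_s\to C$ of~\cite{sz0, sz}.

\subsection{Algebras and framed sheaves}

All sheaves on $C$ are quasi-coherent and all maps are $\sO_C$-linear. A \emph{$\Gamma$-sheaf} is a right $\sO_C\Gamma$-module, and unadorned tensor products are over $\sO_C$. Let $\T=T\F*\Gamma$ be the skew group algebra of the tensor algebra of $\F$. Its local section
\[\omega=xy-yx+\sigma\]
commutes with $\Gamma$, and a change of frame multiplies it by the determinant. Define
\[\A_s=\T/(\omega),\qquad \sP_s=\T[z]/(xy-yx+\sigma z^2),\]
where $z$ is central and $x,y,z$ have degree one.

The category $\Coh(\bP_s)$ consists of finitely generated graded right $\sP_s$-modules, modulo those which vanish in large degrees. A coherent $\Gamma$-sheaf $\U$ has a pullback $\pi_s^*\U=\U\otimes_{\sO_C\Gamma}\sP_s$, with degree shifts $\pi_s^*\U(m)$. The divisor at infinity is the ordinary $\mathbb P^1$-bundle $\tau_s\colon D_s=\operatorname{Proj}\sS\to C$. The restriction $i_s^*\E$ is the equivariant sheaf on $D_s$ defined by $\E/\E z$.

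\begin{definition}
An object $\E$ of $\Coh(\bP_s)$ is \emph{$\pi_s$-free} if it embeds in $\pi_s^*\U(m)$ for some coherent $\Gamma$-sheaf $\U$ and some $m$. A \emph{framing} of $\E$ by a coherent $\Gamma$-sheaf $\W$ is an isomorphism $\varphi\colon i_s^*\E\to\tau_s^*\W$.
\end{definition}

\section{Threefolds: the result}\label{sec:res}

\subsection{Quintuples and quiver sheaves}

A \emph{quintuple} $(\V,\W,\B,\I,\J)$ consists of coherent $\Gamma$-sheaves $\V,\W$ and $\Gamma$-maps
\[\B\colon\V\otimes\F\to\V,\qquad \I\colon\W\to\V,\qquad \J\colon\V\otimes\det\F\to\W.\]
Giving $\B$ is the same as making $\V$ a right $\T$-module, and we write $v\xi=\B(v\otimes\xi)$. In a frame, $\J$ is a map $\V\to\W$, and $\B\wedge\B$ is the map $v\mapsto vxy-vyx$.

Mark each arrow $a\to b$ of the McKay quiver by a bundle $\F_{ab}$. In type $A_1$ there is one arrow each way, marked by $\Q^\vee$. In type $A_n$ for $n>1$ the mark is $\Q_1^\vee$ or $\Q_2^\vee$, according to the direction round the cycle. In types $D$ and $E$ it is $\Q_0^\vee$. A \emph{quiver sheaf} consists of coherent sheaves $\V_a,\W_a$ on $C$ and maps
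\[\B_{ab}\colon\V_a\otimes\F_{ab}\to\V_b,\qquad \I_a\colon\W_a\to\V_a,\qquad \J_a\colon\V_a\otimes\det\F\to\W_a.\]
Fix signs $\epsilon_{ab}=-\epsilon_{ba}$. In type $A_1$, read $\epsilon_{ab}\B_{ba}\B_{ab}$ as the restriction of the composite to $\V_a\otimes\det\F$.

\subsection{The classification theorem}

\begin{theorem}[Szendr\H oi]\label{thm}
Let $s\in H^0(C,\det\Q\otimes\h)$, and let $\W=\bigoplus\W_a\otimes\rho_a$ be any coherent $\Gamma$-sheaf. There are natural bijections between the isomorphism classes of the following data, where isomorphisms act as the identity on $\W$.
\begin{enumerate}
\item $\pi_s$-free sheaves on $\bP_s$ with a framing by $\W$.
\item Quintuples $(\V,\W,\B,\I,\J)$ which satisfy the ADHM relation
\[\B\wedge\B+\I\J+s=0\]
and are non-degenerate: no proper $\B$-invariant $\Gamma$-subsheaf of $\V$ contains $\I\W$.
\item Quiver sheaves which satisfy
\[\sum_b\epsilon_{ab}\B_{ba}\B_{ab}+\I_a\J_a+s_a=0\]
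at every node and are non-degenerate: no proper $\B$-invariant collection of subsheaves $\V_a'\subset\V_a$ contains all $\I_a\W_a$.
\end{enumerate}
If $s$ takes values in $\h_0$, there is an equivalence $\D(\Mod\A_s)\cong\D(\Coh X_s)$, and the same data parametrize
\begin{enumerate}\setcounter{enumi}{3}
\item the objects of $\D(\Coh X_s)$ which correspond to the $\A_s$-modules $\E/\E(z-1)$, for $\E$ as in {\rm(1)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Sections~\ref{sec:filt}--\ref{sec:up} prove $(1)\iff(2)$. Section~\ref{sec:mckay} proves $(2)\iff(3)$, and Section~\ref{sec:der} constructs the derived equivalence.
\end{proof}

As in~\cite{sz}, the passage to (4) is a map. It forgets the framing and is not asserted to be injective.

\begin{remark}
The following picture of the case $s=0$ motivates the proof but is not used in it. Let $\N=\pi_*(\E(*D)/\E(-D))$ be the sheaf of principal parts of $\E$ along the divisor at infinity, and let $\M=\pi_*\E(*D)$. Then $\V=\N/\M$ is the space of obstructions to the Mittag-Leffler problem. Multiplying a principal part by $x$ or $y$ loses one order of precision. That order can be restored uniquely, because $\sO_{\mathbb P^1}(-1)$ has no cohomology. The two resulting operators give $\B$, and their failure to commute gives~$\J$.
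\end{remark}

\section{Proofs}\label{sec:pfs}

\subsection{Filtered modules}\label{sec:filt}

Write $\A=\A_s$, and filter $\T$ and $\A$ by degree in $x,y$. The monomials $\gamma x^iy^j$ form a local basis of $\A$ over $\sO_C$: they span, and by Proposition~\ref{pbw} the coefficients of a linear relation vanish at every point of $C$. Since the monomials $\gamma x^iy^jz^l$ span $\sP_s$, setting $z=1$ identifies the degree $k$ part of $\sP_s$ with $\A_{\leq k}$.

For a $\Gamma$-sheaf $\U$, put $\U_\A=\U\otimes_{\sO_C\Gamma}\A$. Then $\gr\U_\A=\U\otimes\sS$. In particular, multiplication by $x$ raises the degree of every nonzero local section, so
\begin{equation}\label{nosub}
\text{$\U_\A$ has no nonzero $\A$-submodule which is coherent over $\sO_C$.}
\end{equation}

\begin{definition}
A \emph{framed module} is a right $\A$-module $\M$, embeddable in $\U_\A$ for some coherent $\U$, together with
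\begin{itemize}
\item an exhaustive increasing filtration by coherent $\Gamma$-subsheaves $\M_k$, for $k\geq n$, such that $\M_k\F\subset\M_{k+1}$;
\item $\Gamma$-isomorphisms $\M_k/\M_{k-1}\cong\W\otimes\sS_k$, for $k>n$, which respect multiplication by $\F$.
\end{itemize}
The integer $n\geq0$ may be increased at will.
\end{definition}

\begin{lemma}\label{lem:rees}
The functor $\E\mapsto\E/\E(z-1)$ identifies framed $\pi_s$-free sheaves with framed modules.
\end{lemma}

\begin{proof}
Objects and morphisms of $\Coh(\bP_s)$ are graded modules and maps, considered in all large degrees. If $\E\subset\pi_s^*\U(m)$, then $z$ is injective on $\E$ in large degrees. So $\M=\E/\E(z-1)$ is the increasing union of the sheaves $\M_k=\E_k$ for $k\gg0$, and it embeds in $\U_\A$. In large degrees $\E/\E z=\gr\M$. By Serre's description of sheaves on $\operatorname{Proj}\sS$, a framing is exactly a system of isomorphisms as in the definition.

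Conversely, for a framed module the graded $\sP_s$-module $\E=\bigoplus_{k\geq n}\M_k$ is generated by $\M_n$. An embedding $\M\subset\U_\A$ takes $\M_n$ into degrees at most $n+m$ for some $m$. It then takes each $\M_k$ into degrees at most $k+m$, so it embeds $\E$ in $\pi_s^*\U(m)$.
\end{proof}

\subsection{From framed modules to quintuples}\label{sec:down}

The next definition records the structure carried by $\M/\M_j$.

\begin{definition}
A \emph{sheaf of principal parts of level $j$} is a $\Gamma$-sheaf $\N$ with
\begin{itemize}
\item an exhaustive filtration $0=\N_j\subset\N_{j+1}\subset\cdots$ by $\Gamma$-subsheaves, and $\Gamma$-isomorphisms $\gr_k\N\cong\W\otimes\sS_k$ for $k>j$;
\item a $\Gamma$-map $\N\otimes\F\to\N/\N_{j+1}$, written $u\otimes\xi\mapsto u\xi$, which raises degrees by at most one and induces the usual multiplication on $\gr\N$,
\end{itemize}
such that $u\omega=0$ in $\N/\N_{j+2}$ for all $u$. The quotient $\N/\N_{j+1}$ then has level $j+1$, and we say that $\N$ \emph{extends} it.

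An \emph{envelope} is a sheaf of principal parts of level $-2$. As $\sS_{-1}=0$, this is just a filtered $\T$-module $\N$ with $\N_{-1}=0$, with $\gr\N=\W\otimes\sS$, and with $\N\omega\subset\N_0=\W$.
\end{definition}

\begin{lemma}\label{lem:down}
Let $\N$ have level $j\geq-1$. Then $\N$ has an extension $\N'$ of level $j-1$, unique up to unique isomorphism. If $\M$ is an $\A$-module, every $\Gamma$-map $\alpha\colon\M\to\N$ which respects multiplication by $\F$ lifts uniquely to such a map $\M\to\N'$.
\end{lemma}

\begin{proof}
For $j\geq-1$ the Koszul sequence
\begin{equation}\label{koszul}
0\longrightarrow\sS_j\xrightarrow{\,w\mapsto(wx,\,wy)\,}\sS_{j+1}^{\oplus2}\xrightarrow{\,(p,q)\mapsto py-qx\,}\sS_{j+2}\longrightarrow0
\end{equation}
is exact and locally split, so it stays exact when tensored with $\W$. Define
\[\N'=\{(u,p,q)\in\N^{\oplus3}\ :\ p=ux,\ \ q=uy,\ \ py-qx+u\sigma=0\ \text{ in }\N/\N_{j+1}\}.\]
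Regard $(p,q)$ as the map $\F\to\N$ with $x\mapsto p$ and $y\mapsto q$. The conditions are then equivariant and independent of the frame, so $\N'$ is a $\Gamma$-sheaf on all of~$C$.

The projection $(u,p,q)\mapsto u$ is onto. Indeed, choose any local lifts $p,q$ of $ux,uy$. Then $py-qx+u\sigma$ lies in $\N_{j+2}/\N_{j+1}=\W\otimes\sS_{j+2}$. By~\eqref{koszul} it can be made zero by changing $p,q$ by sections of $\N_{j+1}=\W\otimes\sS_{j+1}$. Again by~\eqref{koszul}, the kernel of the projection is
\[\{(0,wx,wy):w\in\W\otimes\sS_j\}\cong\W\otimes\sS_j.\]
For $k\geq j$ let $\N'_k$ be the preimage of $\N_k$. Define $\N'\otimes\F\to\N'/\N'_j=\N$ by $(u,p,q)x=p$ and $(u,p,q)y=q$. The first two conditions say that this lifts the multiplication of $\N$, and the third says that $\omega$ acts as zero modulo $\N'_{j+1}$. So $\N'$ is an extension of level $j-1$.

If $\N''$ is another extension, with projection $\beta\colon\N''\to\N$, then $u\mapsto(\beta u,ux,uy)$ is the only map $\N''\to\N'$ over $\N$ which respects multiplication. It is the identity on the kernel $\W\otimes\sS_j$, hence an isomorphism. In the same way, the unique lift of $\alpha$ is $m\mapsto(\alpha(m),\alpha(mx),\alpha(my))$, which lies in $\N'$ because $m\omega=0$.
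\end{proof}

Now let $\M$ be a framed module. The quotient $\M/\M_n$ has level $n$. Applying the lemma $n+2$ times gives an envelope $\N$ and a $\T$-linear map $\M\to\N$ which induces $\M/\M_n\cong\N/\N_n$. By uniqueness, neither depends on $n$. The kernel of $\M\to\N$ is a submodule contained in $\M_n$, so it vanishes by~\eqref{nosub}. Thus $\M\subset\N$, with $\M_k=\M\cap\N_k$ for $k\geq n$, and the $\T$-module
\[\V=\N/\M=\N_n/\M_n\]
is coherent over $\sO_C$.

Write $u\mapsto\bar u$ for the projection $\N\to\V$, and let $\I$ be its restriction to $\N_0=\W$. Multiplication by $\omega$ is a $\Gamma$-map $\N\otimes\det\F\to\W$ which kills $\M$. So there is a unique $\J\colon\V\otimes\det\F\to\W$ with
\begin{equation}\label{rel}
u\omega+\J\bar u=0\qquad\text{for all }u.
\end{equation}
Reducing modulo $\M$ gives
\begin{equation}\label{adhm}
v\omega+\I\J v=0\qquad\text{for all }v\in\V,
\end{equation}
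which is the ADHM relation. Since $\W$ generates $\gr\N$, it generates $\N$. Hence $\I\W$ generates $\V$, which is non-degeneracy.

\subsection{From quintuples to framed modules}\label{sec:up}

Take a quintuple as in Theorem~\ref{thm}(2). The map $\I$ extends to a surjection of $\T$-modules $\W\otimes_{\sO_C\Gamma}\T\to\V$, written $u\mapsto\bar u$. Following~\cite[Section 3.3]{bc}, let $\N$ be the quotient of $\W\otimes_{\sO_C\Gamma}\T$ by the submodule generated by all local sections $u\omega+\J\bar u$, with the quotient filtration. By~\eqref{adhm} the surjection descends to $\N\to\V$. Its kernel $\M$ is an $\A$-module, since~\eqref{rel} holds in $\N$.

\begin{proposition}\label{prop:up}
The $\T$-module $\N$ is an envelope. Over the domain $U$ of any frame, the $\A$-module $\M$ embeds in $\W_\A$.
\end{proposition}

\begin{proof}
By~\eqref{rel}, the element $xy-yx$ acts as zero on $\gr\N$. This gives a surjection $\W\otimes\sS\to\gr\N$, and $\N$ is an envelope once that map is shown to be injective. So we may work over $U$ for both claims. Put $\sH=\W_\A$, with its filtration $\sH_k$.

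Any $\Gamma$-map $\chi\colon\V\otimes\F\to\sH$ makes $\sH\oplus\V$ a $\T$-module by the rule
\[(h,v)\xi=(h\xi+\chi(v,\xi),\,v\xi).\]
In this module $(h,v)\omega=(\partial\chi(v),v\omega)$, where $\partial\chi\colon\V\to\sH$ is the $\Gamma$-map
\[\partial\chi(v)=\chi(v,x)y-\chi(v,y)x+\chi(vx,y)-\chi(vy,x).\]

\emph{Division with remainder.} Every $\Gamma$-map $\theta\colon\V\to\sH_k$ can be written as $\partial\chi+r$, where $\chi$ takes values in $\sH_{k-1}$ and $r$ takes values in $\sH_0=\W$. This is trivial for $k=0$, so let $k>0$. Every non-constant monomial ends in $x$ or $y$. Hence there is an $\sO_U$-linear $\chi\colon\V\otimes\F\to\sH_{k-1}$ with
\[\theta(v)\equiv\chi(v,x)y-\chi(v,y)x\pmod{\sH_0}.\]
As $\Gamma$ fixes $x\wedge y$, the congruence survives averaging $\chi$ over $\Gamma$. Then $\theta-\partial\chi$ is a $\Gamma$-map into $\sH_{k-1}$, and induction applies.

\emph{Choice of $\chi$.} Let $d=|\Gamma|$, and let $f_0\in\sS_d$ be the product of the $\Gamma$-translates of $x$. It is invariant. Each factor is part of a basis of $\F$, so multiplication by $f_0$ is injective on $\W\otimes\sS$. By averaging, lift $f_0$ to an element $f\in\A_{\leq d}$ commuting with $\Gamma$. For each $i\geq0$, divide:
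\[\J v\otimes f^i=\partial\chi_i(v)+r_i(v).\]
The remainders lie in $\Hom^\Gamma_U(\V,\W)$, a Noetherian $\sO(U)$-module. So $r_m=\sum_{i<m}c_ir_i$ for some $m$ and some $c_i\in\sO(U)$. Put
\[g=f^m-\sum_{i<m}c_if^i,\qquad \chi=-\chi_m+\sum_{i<m}c_i\chi_i.\]
Then $\chi$ takes values in $\sH_{md-1}$, and $\partial\chi(v)=-\J v\otimes g$. Together with~\eqref{adhm}, this gives
\[(h,v)\omega=-(\J v\otimes g,\ \I\J v).\]

\emph{The embedding.} The last formula says that the $\T$-map $\W\otimes_{\sO_C\Gamma}\T\to\sH\oplus\V$ extending $w\mapsto(w\otimes g,\I w)$ kills every $u\omega+\J\bar u$. It therefore descends to a map $u\mapsto(\psi(u),\bar u)$ on $\N$, where
\[\psi(w)=w\otimes g,\qquad \psi(u\xi)=\psi(u)\xi+\chi(\bar u,\xi).\]
It follows that $\psi(\N_k)\subset\sH_{k+md}$. Since $\chi$ takes values in degrees below $md$, the composite
\[\W\otimes\sS_k\twoheadrightarrow\gr_k\N\xrightarrow{\ \gr\psi\ }\gr_{k+md}\sH=\W\otimes\sS_{k+md}\]
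is multiplication by $f_0^m$, which is injective. So the first arrow is an isomorphism, and $\psi$ is injective. On $\M$ we have $\bar u=0$, so there $\psi$ is $\A$-linear.
\end{proof}

We check that $\M$ is a framed module. Put $\M_k=\M\cap\N_k$. As $\V$ is coherent, $\N_n\to\V$ is onto for some $n$. Then $\M/\M_n=\N/\N_n$, which provides the framing and shows that $\M_n$ generates $\M$. For the inclusion $\iota\colon U\to C$, the proposition gives an $\A$-linear map
\[\M\to\iota_*(\W_\A|_U)=(\iota_*(\W|_U))_\A\]
which is injective over $U$. The image of the coherent sheaf $\M_n$, and hence that of $\M$, lies in $\U_\A$ for some coherent $\Gamma$-subsheaf $\U\subset\iota_*(\W|_U)$. The direct sum of these maps over a finite cover of $C$ is the required embedding.

The two constructions are mutually inverse. Start from a quintuple, and form $\M\subset\N$ as above. Then $\N$ is an envelope with $\N/\N_n=\M/\M_n$. By the uniqueness statements of Lemma~\ref{lem:down}, Section~\ref{sec:down} returns this same pair $\M\subset\N$. It therefore returns $\V$, $\B$, $\I$ and, by~\eqref{rel}, also $\J$.

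Start instead from a framed module $\M'$ with envelope $\N'$, and form $\M\subset\N$ from its quintuple. Since~\eqref{rel} holds in $\N'$, the identity of $\W$ extends to a filtered $\T$-map $\N\to\N'$ over $\V$. On associated graded modules this is the identity of $\W\otimes\sS$, so it is a filtered isomorphism. It identifies the kernels $\M$ and $\M'$ together with their framings.

Both constructions respect isomorphisms. With Lemma~\ref{lem:rees}, this proves $(1)\iff(2)$.

\begin{remark}
The argument applies equally over a point with $\Gamma$ trivial. Take $\sigma=1$, $\V=\W=\C$, $\B=0$, $\I=1$ and $\J=-1$. Division gives $g=x$, $\chi(1,x)=0$ and $\chi(1,y)=-1$. So $\psi(\M)$ is the familiar right ideal $x^2\A+(xy-1)\A$ of the Weyl algebra.
\end{remark}

\begin{remark}
Although the proof does not need it, the monad of~\cite{sz} is easily recovered. Write $[v,\xi]=v\otimes\xi\otimes1$. Up to sign conventions, the monad at $z=1$ is
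\[(\V\otimes\det\F)_\A\xrightarrow{\ a\ }(\V\otimes\F\oplus\W)_\A\xrightarrow{\ b\ }\V_\A,\]
where $b(w)=\I w\otimes1$, $b[v,\xi]=v\xi\otimes1-v\otimes\xi$, and
\[a(v)=[v,x]y-[v,y]x+[vx,y]-[vy,x]+\J v.\]
By~\eqref{koszul}, the quotient $b^{-1}(\V\otimes1)/\operatorname{im}a$ has associated graded sheaf $\W\otimes\sS$. The rule $u\circ\xi=u\xi+[bu,\xi]$ makes it a $\T$-module satisfying~\eqref{rel} with $\bar u=bu$. It is therefore $\N$, and $\M=\ker b/\operatorname{im}a$ as a framed module. So our bijection agrees with the one defined by the monad.
\end{remark}

\subsection{Isotypic components}\label{sec:mckay}

This step is the usual McKay dictionary; compare~\cite[Section 3]{cbh}. Write $\V=\bigoplus\V_a\otimes\rho_a$. Let $\I_a$ be the components of $\I$, and let $\J_a$ be $\delta_a$ times the components of $\J$. In type $A_1$ the map $\B$ exchanges the two summands of $\V$, and the relations in (3) are the two components of the ADHM relation.

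In the other types, let $\rho$ be the representation spanned by $x,y$. The space $\Hom_\Gamma(\rho_a\otimes\rho,\rho_b)$ is a line if $a,b$ are adjacent, and zero otherwise. Choose generators $\beta_{ab}$. By the description of $\Q$ in Section~\ref{sec:defs}, we have $\B=\sum\B_{ab}\otimes\beta_{ab}$ for unique maps $\B_{ab}\colon\V_a\otimes\F_{ab}\to\V_b$. By Schur's lemma, the endomorphism
\[v\mapsto\beta_{ba}(\beta_{ab}(v,x),y)-\beta_{ba}(\beta_{ab}(v,y),x)\]
of $\rho_a$ is a scalar. Its trace is nonzero, because the trace and the symplectic form give a perfect invariant pairing of $\Hom(\rho_a\otimes\rho,\rho_b)$ with $\Hom(\rho_b\otimes\rho,\rho_a)$, and such a pairing stays perfect on invariants. The trace changes sign when $a$ and $b$ are exchanged. So we can scale the generators to make it equal to $\epsilon_{ab}$.

The section $s$ acts on $\rho_a$ as $s_a/\delta_a$. Hence the ADHM relation on $\V_a\otimes\rho_a$ is $\delta_a^{-1}$ times the relation in (3). Finally, in every type the $\Gamma$-subsheaves of $\V$ are the sums $\bigoplus\V'_a\otimes\rho_a$, so the two notions of non-degeneracy agree. This proves $(2)\iff(3)$.

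\subsection{The derived equivalence}\label{sec:der}

Let $s$ take values in $\h_0$, and denote the fibration by $\pi\colon X_s\to C$. By $G$-equivariance, the pullbacks of $\R$ to the open sets $\Y\times_{\h_0}U$ glue to a bundle $\R_s$ on $X_s$ with a left action of $\pi^{-1}\A_s$. The following statement completes the proof of Theorem~\ref{thm}.

\begin{proposition}
The functor $\M\mapsto\pi^{-1}\M\otimes^{\mathbf L}_{\pi^{-1}\A_s}\R_s$ is an equivalence $\D(\Mod\A_s)\to\D(\Coh X_s)$.
\end{proposition}

\begin{proof}
For a commutative $\Lambda$-algebra $\Lambda'$, let $j\colon\Y\times_{\h_0}\Spec\Lambda'\to\Y$ be the projection. Since $\Y$ is flat over $\h_0$, base change gives
\begin{equation}\label{bc}
\RHom(\R,\G)\otimes^{\mathbf L}_\Lambda\Lambda'\cong\RHom(j^*\R,\mathbf Lj^*\G).
\end{equation}
We first use this at the origin of $\h_0$, to show that $\R$ is tilting with $\End\R=\tilde A$.

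The cone of $\tilde A\to\RHom(\R,\R)$ has finitely many cohomology modules. They are graded with degrees bounded below, because each $\Ext^i(\R,\R)$ is finite over $Z$. By~\eqref{bc} and Proposition~\ref{tilt}(i), the cone is killed by $-\otimes^{\mathbf L}_\Lambda\C$. A highest nonzero cohomology module would contradict the graded Nakayama lemma. Hence $\RHom(\R,\R)=\tilde A$.

Next let $\sL$ be any power of the polarization, and let $\K$ be the cone of
\[\RHom(\R,\sL)\otimes^{\mathbf L}_{\tilde A}\R\to\sL.\]
As $\tilde A=\End\R$ and the $\Ext^i(\R,\sL)$ are finite over $Z$, the complex $\K$ is bounded above with coherent cohomology. By naturality, the supports of its cohomology sheaves are $\C^*$-invariant. The previous paragraph gives $\RHom(\R,\K)=0$. By~\eqref{bc} and Proposition~\ref{tilt}(i), the derived restriction of $\K$ to $Y$ vanishes. So a highest nonzero cohomology sheaf of $\K$ would have support disjoint from $Y$. But the closure of every $\C^*$-orbit meets $Y$, since $\Y$ is proper over the cone $\Spec Z$. Hence $\K=0$. The powers of an ample line bundle generate, and therefore so does $\R$.

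Now take $\Lambda'=\sO(U)$, where $U$ carries a frame. By~\eqref{bc},
\[\RHom(j^*\R,j^*\R)=\tilde A\otimes_\Lambda\sO(U)=\A_s(U).\]
The bundle $j^*\R$ generates, because $\RHom(j^*\R,\G)=\RHom(\R,j_*\G)$ and $j$ is affine. So Proposition~\ref{tilt}(ii) applies to $\R_s$ on $\pi^{-1}(U)$.

The functor in the statement and its right adjoint $\mathbf R\pi_*\mathcal Hom(\R_s,-)$ are defined globally on complexes of quasi-coherent sheaves, and commute with restriction to open subsets of $C$. Over each $U$ they preserve bounded complexes with finitely generated cohomology, and their unit and counit are isomorphisms. These properties are local on $C$, so they hold globally.
\end{proof}

\end{document}
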